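# A Trichotomy for Reachability under Reordering Memory Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study safety verification for finite-state concurrent programs on weak memory. Its decidability has so far been settled one hardware model at a time. We settle it for all models that are specified by a reordering table over finitely many kinds of accesses and fences.

Two polynomial-time tests on the table detect whether programs can build a channel that loses messages, and a channel that gains messages. We show that (1) reachability is PSPACE-complete if neither test succeeds, $\mathbf F_{\omega^\omega}$-complete if exactly one does, and undecidable if both do; (2) in the presence of atomic read-writes, parameterized reachability is decidable exactly when the second test fails; and (3) for RISC-V with load-to-store order preserved, reachability is decidable with fences, atomic memory operations and dependencies, and undecidable once release stores are added. The upper bounds rest on a semantics with out-of-order load buffers and on a reversal of time.

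## 1. Introduction

A processor may perform the memory operations of a process out of order. An architecture therefore specifies which pairs of operations keep their order, often by a table indexed by kinds of loads, stores, atomic operations and fences. Sequential Consistency (SC), Total Store Ordering (TSO), Partial Store Ordering (PSO) and the dependency-free part of RISC-V are all of this form. The table does not bound how far an operation may move, so even a finite-state program has an infinite state space.

Small changes to the table have large effects on verification. Reachability is PSPACE-complete under SC. Under TSO and PSO it is decidable but not primitive recursive [ABBM10]. It remains decidable when reads may also overtake reads, but is undecidable when writes may overtake reads in TSO [ABBM12], or when TSO writes are mixed with non-temporal writes [AAB+24]. Abdulla, Atig, Bouajjani and Ngo [AABN18] used load buffers to decide reachability under TSO for an unbounded number of processes, and proposed carrying the method to other models. These results do not say what it is about a model that makes verification possible.

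In this paper, we answer that question for every table. The key notion is a *probe*: a group of operations that a process cannot repeat without the cooperation of its environment, if the environment so chooses. A read is a probe, since its value has to be supplied. Two ordered writes are also a probe, since an observer can check that it has missed none of them. A single write is not, since it can be overwritten unnoticed. We call a model *lossy* if a probe can overtake a write, and *gainy* if a write can overtake a probe. We prove the following classification.

| Lossy | Gainy | Reachability | Parameterized reachability, with atomic read-writes |
|---|---|---|---|
| no | no | PSPACE-complete | decidable |
| yes | no | $\mathbf F_{\omega^\omega}$-complete | decidable |
| no | yes | $\mathbf F_{\omega^\omega}$-complete | undecidable |
| yes | yes | undecidable | undecidable |

Our main tool is an operational semantics for all models that are not gainy. Each process has a load buffer of reads and fences performed ahead of time. The buffer is kept in program order, so entries may be inserted in the middle. All but boundedly many buffered operations may be lost. A model that is not lossy becomes one that is not gainy when time is reversed, so the same semantics decides the third row. In particular, letting writes overtake reads does not by itself cause undecidability. Finally, we compile register dependencies into a table and apply the classification to RISC-V.

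**Related Work.** The closest works are [ABBM10, ABBM12, AABN18, AAB+24], described above. Each treats particular extensions of TSO. To our knowledge, the classification, the third row, parameterized decidability with atomic read-writes for tables beyond SC and TSO, and the decidability result for RISC-V are new. Without atomic read-writes, parameterized TSO is PSPACE-complete [AAR20]. A general theorem was recently proved for the different problem of robustness [CSAP26]. Power and Release/Acquire are not table models, since their writes need not reach all processes at once. Reachability is undecidable for both [AAB+20, AAAK19, CP26].

We build on several earlier ideas. Lossy load buffers come from [AABN18], lossy lists of future reads appear in [LB22], and speculative load queues are a hardware technique [GGH91]. Our termination argument is that of well-structured systems [ACJT96, FS01]. The handshake that observes ordered writes adapts those of [AAB+24, AARS26]. Insertion errors are studied in [CFP96], and their duality with losses is used in [KS13]. The starred buffers of Appendix B are a form of the expressions of [ACBJ04].

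## 2. Preliminaries

We write $u\preceq v$ if the word $u$ is obtained from $v$ by deleting letters. A sequence $c_0,c_1,\dots$ in a quasi-order is *bad* if there are no $i<j$ with $c_i\le c_j$. A *well-quasi-ordering* has no infinite bad sequence. The class $\mathbf F_{\omega^\omega}$ of hyper-Ackermannian problems is defined in [Sch16]. We use three known facts.

**(F1)** Finite words over a well-quasi-ordered set are well-quasi-ordered by embedding [Hig52].

**(F2)** Let $\ell(m)$ be the greatest length of a $\preceq$-bad sequence $u_0,u_1,\dots$ over $m$ letters with $|u_i|\le m(i+1)$. A problem is in $\mathbf F_{\omega^\omega}$ if it can be solved nondeterministically in time elementary in $\ell(m)$, with $m$ elementary in the input size [SS11, Sch16].

**(F3)** The *rewriting problem* asks, for a relation $R$ given by a finite transducer and words $s,s'$, whether $(s,s')\in R^*$. It is undecidable. It is $\mathbf F_{\omega^\omega}$-hard for relations that contain all $(c,d)$ with $d\preceq c$, since these express lossy channel systems [CS08, KS13]. By inverting $R$, the same holds for relations that contain all $(c,d)$ with $c\preceq d$.

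## 3. Concurrent Systems

We define programs and their semantics under a table, and state the classification. We then introduce the load-buffer semantics and relate the two.

### 3.1. Syntax

A *model* $M$ consists of:

1. a finite set $K$ of *modes*, partitioned into *read*, *write*, *atomic read-write* (*arw*) and *fence* modes;
2. an arbitrary relation $\lhd\subseteq K\times K$, the *table*;
3. a bit that says whether $M$ *forwards*, that is, lets a process read its own pending writes.

Let $\mathrm{succ}(k)=\{k'\mid k\lhd k'\}$. Read and arw modes are *reading*. Write and arw modes are *writing*. We assume that $M$ has a read mode, a write mode, and a *full fence*, which is related in both directions to all non-fence modes. Only the lower bounds use this assumption.

Let $X$ be a finite set of variables and $V$ a finite set of values containing $0$. An *operation* is a read or write $k(x,v)$, an arw $k(x,v,v')$ that replaces $v$ by $v'$, or a fence $k$, with $k$ a mode of the corresponding kind. A *concurrent system* is a tuple of finite automata, one per process, whose transitions are labelled by operations.

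### 3.2. Reordering Semantics

We use the usual formulation by a global memory order [AM06, RV]. Fix a finite path in each automaton. The occurrences of operations are *events*, and the non-fence events are *accesses*. The paths define the program order $<_{po}$. Let $\leadsto$ be the transitive closure of the pairs $a<_{po}b$ with $\mathrm{mode}(a)\lhd\mathrm{mode}(b)$.

Fix also an initial memory and a strict total order $<$ on the accesses. Initial values are treated as writes below all events. The *source* $\mathrm{src}(e)$ of a reading event $e$ on $x$ is the $<$-greatest writing event $g$ on $x$ with $g<e$ or $g<_{po}e$. These data form an *execution* if:

- **(E1)** $a\leadsto b$ implies $a<b$, for accesses $a,b$.
- **(E2)** If $a<_{po}b$ access the same variable and $b$ is writing, then $a<b$.
- **(E3)** Each reading event reads the value written by its source.
- **(E4)** If $a<_{po}b$ are reads of the same variable, then $\mathrm{src}(a)\le\mathrm{src}(b)$.
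- **(E5)** $\mathrm{src}(e)<e$, unless $M$ forwards and $\mathrm{src}(e)$ has a write mode.

**The Reachability Problem.** The model $M$ is fixed. Given a system and a target state for each process, is there an execution that starts in the initial states with memory $0$ and ends in the target states?

### 3.3. The Classification

**Definition 3.1.** A *probe* is a single reading mode, or a sequence $w_1\lhd f_1\lhd\dots\lhd f_j\lhd w_2$ with $j\ge0$, write modes $w_1,w_2$ and fence modes $f_i$. A model is

- *lossy* if there are a writing mode $w$ and a probe $\Pi$ such that $w\lhd k$ holds for no $k$ in $\Pi$;
- *gainy* if there are a writing mode $w$ and a probe $\Pi$ such that $k\lhd w$ holds for no $k$ in $\Pi$.

Both properties can be tested in polynomial time. For each $w$, delete the excluded modes and search the remaining graph for a probe.

**Theorem 3.2 (Trichotomy).** *The reachability problem under $M$ is*

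1. *PSPACE-complete if $M$ is neither lossy nor gainy;*
2. *$\mathbf F_{\omega^\omega}$-complete if $M$ has exactly one of these properties, with hardness for two processes;*
3. *undecidable, already for three processes, if $M$ has both.*

We prove this in Section 4.

**Example 3.3.** Take one read mode $r$, one write mode $w$, any fences, and an arw mode ordered with everything. The model is lossy iff $w\lhd r$ fails, and gainy iff $r\lhd w$ fails. The entries $r\lhd r$ and $w\lhd w$ are irrelevant. Thus TSO and PSO fall under case 2, as does the model that relaxes only $r\lhd w$. Now add to TSO a write mode that may overtake $w$. It overtakes the probe $w\lhd w$, so the new model falls under case 3. △

### 3.4. Load-Buffer Semantics

For the reversal of time we need a variant of Section 3.2. In a *mirrored* system there is no forwarding, and a write $k(x,v)$ requires the value it overwrites to be $v$ and writes an arbitrary value. We treat ordinary and mirrored systems together.

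**Configurations.** A configuration consists of a memory $\mu:X\to V$ and, for each process:

1. A local state.
2. A *load buffer* $L$. This is a word whose entries are fence modes or triples $(k,x,t)$, where $k$ is a read mode and $t\in V\cup\{\mathsf{now},\bot\}$ is a *tag*. We call such a triple an $x$-entry.
3. For each variable $x$, a *store buffer* $B_x$. This is a word of entries $(v,S)$ with $v\in V$ and $S\subseteq K$.

The tag $\mathsf{now}$ says that the read sees the current memory value, and $\bot$ says that it has no usable value. The set $S$ holds the modes that must wait for the write. A mode is *blocked* for a process if it lies in the set of some entry of its store buffers.

A store entry is *protected* if no later entry of its buffer has the same set. In a mirrored system, the first entry of each store buffer is protected too. Load entries are never protected.

**Transition Relation.** A process $p$ can take the following steps. Fence, Read, Write and ARW also follow a transition of its automaton with the given label, and we say that they *commit* that operation.

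- **Speculate.** Insert a fence mode $k$, or an entry $(k,x,\mathsf{now})$, anywhere in $L$, provided no entry to its right has a mode in $\mathrm{succ}(k)$. In the second case, each $x$-entry to its right with a tag in $V$ gets the tag $\bot$.
- **Fence $k$.** Remove $k$ from the front of $L$. In the store buffers of $p$, replace each set $S$ containing $k$ by $S\cup\mathrm{succ}(k)$.
- **Read $k(x,v)$.** The mode $k$ is not blocked. Remove an entry $(k,x,t)$ from the front of $L$, and apply the following *value test*. If $B_x$ is nonempty, then $M$ forwards and the last entry of $B_x$ has value $v$. Otherwise $t=v$, or $t=\mathsf{now}$ and $\mu(x)=v$.
- **Write $k(x,v)$.** The mode $k$ is not blocked. Append $(v,\mathrm{succ}(k))$ to $B_x$.
- **Flush.** Remove the first entry $(v,S)$ of some $B_x$, provided no entry of $L$ has a mode in $S$. Set $\mu(x)$ to $v$. In a mirrored system, require instead that $\mu(x)=v$ and set it to any value.
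- **ARW $k(x,v,v')$.** The mode $k$ is not blocked, $B_x$ is empty, no entry of $L$ has a mode in $\mathrm{succ}(k)$, and $\mu(x)=v$. Set $\mu(x)$ to $v'$.
- **Drop.** Delete an unprotected entry from any buffer of $p$.

Flush and ARW steps on $x$ are *updates* of $x$, and they also change tags. In the other processes, each $x$-entry tagged $\mathsf{now}$ gets the old value of $\mu(x)$ as its tag. In $p$, every $x$-entry gets the tag $\mathsf{now}$ if the step is a Flush and $M$ forwards, and $\bot$ otherwise.

**Example 3.4.** Let $p_1$ write $1$ to $x$ and then to $y$, with a full fence in between. Let $p_2$ execute $r(y,1)\,r(x,0)$. First $p_2$ inserts $(r,x,\mathsf{now})$. Then $p_1$ performs both writes, which turns this entry into $(r,x,0)$. If $r\lhd r$ fails, $p_2$ can insert $(r,y,\mathsf{now})$ in front of it and commit both reads. △

### 3.5. Relation between the Two Semantics

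**Theorem 3.5 (Equivalence).** *Suppose that $M$ is not gainy. An ordinary or mirrored system has an execution from states $\mathbf q$ and memory $\mu$ to states $\mathbf q'$ and memory $\mu'$ iff the load-buffer semantics has a run between the corresponding configurations with empty buffers.*

*Proof.* See Appendix A. ∎

## 4. The Reachability Problem

The proof of Theorem 3.2 has four parts.

1. Reachability is in $\mathbf F_{\omega^\omega}$ if $M$ is not gainy (Lemma 4.2).
2. The same holds if $M$ is not lossy (Lemma 4.3).
3. It is PSPACE-complete if $M$ is neither (Lemma 4.4).
4. Each property yields a channel (Lemma 4.5), and the channels give the remaining lower bounds (Lemma 4.6).

### 4.1. Models That Are Not Gainy

Write $c\sqsubseteq d$ if $c$ is obtained from $d$ by Drop steps. A drop does not change which of the other entries are protected. So $c\sqsubseteq d$ holds exactly when $c$ is $d$ without some set of unprotected entries. Steps other than Drop are *proper*. The size $|c|$ is the number of processes plus the number of entries. Put $\kappa=2+|X|(2^{|K|}+1)$.

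**Lemma 4.1 (Small predecessors).** *If $c\to d$ is a proper step and $d'\sqsubseteq d$, then there is a proper step $c'\to d''$ with $c'\sqsubseteq c$, $d'\sqsubseteq d''$ and $|c'|\le|d'|+\kappa$.*

*Proof.* Keep in $c'$ the entries of $c$ that survive in $d'$, the entry consumed by the step, if any, and the protected entries of the acting process. The protected entries of the other processes survive in $d'$, so $c'\sqsubseteq c$.

The configurations $c$ and $c'$ have the same blocked modes, the same empty store buffers and the same last store entries. The conditions that forbid load entries only become weaker. Hence the step is enabled in $c'$. It changes each retained entry as before, so its result is $d$ without some entries that are absent from $d'$. ∎

**Lemma 4.2 (Upper bound).** *If $M$ is not gainy, the existence of an execution between given states and memories is in $\mathbf F_{\omega^\omega}$. This holds for ordinary and mirrored systems, even when $M$ is part of the input.*

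*Proof.* By Theorem 3.5 we may search for a run. Take one with the least number $N$ of proper steps, and apply Lemma 4.1 backwards from its end. We obtain configurations $c_0,\dots,c_N$, from the initial one to the target, with $|c_{N-i}|\le|c_N|+\kappa i$. Each leads to the next by one proper step and some drops. If $c_j\sqsubseteq c_i$ for some $i<j$, the run can be shortened. So $c_N,\dots,c_0$ is bad.

Encode a configuration as a word. Its first letter records the memory, the local states and the number of protected entries. The remaining letters list the entries buffer by buffer, each with the name of its buffer and a bit saying whether it is protected. An embedding between two encodings must match all protected entries, so it implies $\sqsubseteq$.

The alphabet and $\kappa$ have elementary size. Thus $N\le\ell(m)$ for an elementary $m$. Guessing the run and applying (F2) proves the lemma. ∎

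### 4.2. Models That Are Not Lossy

**Lemma 4.3 (Time reversal).** *If $M$ is not lossy, reachability under $M$ is in $\mathbf F_{\omega^\omega}$.*

*Proof.* Let $M^T$ have the transposed table and no forwarding. The probes of $M^T$ are the reversed probes of $M$, so $M^T$ is not gainy. Given a system $P$, let $P^T$ be the mirrored system obtained by reversing all transitions and swapping the two values of every arw.

Consider a writing event $g$ and a read $e$ of the same variable with $g<_{po}e$. Under $M$ we have $g<e$ by (E1), since $M$ is not lossy. Under $M^T$ we have $g\le\mathrm{src}(e)<e$ by (E5). For both systems, therefore, (E1)–(E5) are equivalent to the following:

1. (E1) holds.
2. If $a<_{po}b$ access the same variable and one of them is writing, then $a<b$.
3. If $a<_{po}b$ are reads of $x$, then no writing event $g$ on $x$ has $b<g<a$.
4. The accesses can be applied to the memory one at a time in the order $<$.

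Reversing both $<_{po}$ and $<$ preserves conditions 1–3, with the table transposed. It also preserves condition 4, because each operation of $P^T$ acts on the memory by the inverse of the original relation.

So $P$ reaches its target iff, for some memory $\mu$, the system $P^T$ has an execution from the target states and $\mu$ to the initial states and memory $0$. Lemma 4.2 decides this. ∎

### 4.3. Models That Are Neither

**Lemma 4.4 (Polynomial space).** *If $M$ is neither lossy nor gainy, reachability under $M$ is PSPACE-complete.*

*Proof.* A full fence after every operation enforces SC, where the problem is PSPACE-hard [Koz77]. Appendix B gives the upper bound. ∎

### 4.4. Lower Bounds

We use a *controller* process in which every access is followed by a full fence. Its accesses are thus performed in program order. We denote its reads and writes by $\mathsf R$ and $\mathsf W$. Messages are nonzero values.

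**Ports.** A *port* has its own variables. For each message $a$, it provides a block of code for the controller and a block for a second process. Suppose that the controller runs the blocks for a word $e$ and the process runs the blocks for a word $t$. An *output port* guarantees $e\preceq t$, and a *probe port* guarantees $t\preceq e$.

| Port | Process block | Controller block |
|---|---|---|
| output, write mode $w$ | $w(x,a)$ | $\mathsf R(x,a)\,\mathsf W(x,0)$ |
| output, arw mode $u$ | $u(x,0,a)$ | $\mathsf R(x,a)\,\mathsf W(x,0)$ |
| probe, read mode $r$ | $r(x,a)\,r(x,0)$ | $\mathsf W(x,a)\,\mathsf W(x,0)$ |
| probe, arw mode $u$ | $u(x,a,0)$ | $\mathsf W(x,a)$ |
| probe, $w_1\lhd f_1\lhd\dots\lhd f_j\lhd w_2$ | $w_2(x,a)\,w_1(x,a)\,F\,w_2(y,a)\,w_1(y,a)\,F$ | $\mathsf W(y,0)\,\mathsf R(x,0)\,\mathsf R(x,a)\,\mathsf W(x,0)\,\mathsf R(y,0)$ |

Here $F=f_1\cdots f_j$. The process ends with a full fence and a write of $1$ to a fresh variable $z$. The controller ends with $\mathsf R(z,1)$, followed by $\mathsf R(x,0)$ if the last row is used.

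We check the guarantees. No read in these blocks can be forwarded, so each source is the last preceding write in the order $<$. In rows 1, 2 and 4, the variable is reset between two successive receipts of a message. These receipts therefore have strictly increasing sources. In row 3, sources increase by (E4), and strictly so because successive values differ. By (E2), the writes of one process to one variable are performed in program order. This gives the required embeddings.

In row 5, (E1) and (E2) force all writes of the process to be performed in program order. Call the interval between $\mathsf R(x,0)$ and $\mathsf W(x,0)$ in a controller block a *window*.

- Every write of the process to $x$ lies in a window. Otherwise the next $\mathsf R(x,0)$, which exists thanks to the closing code, would see a nonzero value.
- No write of the process to $y$ lies in a window. Otherwise the $\mathsf R(y,0)$ of that block would see a nonzero value.

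Different process blocks therefore write to $x$ in different windows. The read $\mathsf R(x,a)$ has its source inside its own window, so a process block that writes there carries the message $a$. Mapping each process block to the window of its first write proves $t\preceq e$.

**Channels.** Let $(w,\Pi)$ witness that $M$ is lossy or gainy. Take the output port of $w$ and the probe port of $\Pi$. For a lossy witness, call the probe port *early* and the output port *late*. For a gainy witness, exchange the names. In both cases, $k\lhd k'$ fails whenever $k$ occurs in a late process block and $k'$ in an early one.

The *channel process* repeatedly chooses a message and runs its early block and then its late block. The controller *sends* a message by running its block of the early port, and *receives* one by running its block of the late port. A controller path is *FIFO* if it sends and receives the same word and its $i$-th receive follows its $i$-th send.

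**Lemma 4.5 (Channels).** *In an execution where both processes finish, the received word is a subword of the sent word for a lossy witness, and a superword of it for a gainy witness. Conversely, every FIFO path of the controller extends to such an execution. The same holds for several channels on disjoint variables.*

*Proof.* The channel process runs the same word on both ports. The first claim follows by composing the two guarantees.

For the converse, order all events by following the controller's path. Interleave its $i$-th send with the $i$-th early process block, and its $i$-th receive with the $i$-th late process block. In each row of the table, the two blocks have an interleaving that starts and ends with $x=0$ and returns the required values. In row 5, the process writes to $x$ after $\mathsf R(x,0)$ and runs the rest of its block after $\mathsf R(y,0)$. The closing code comes last.

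The only pairs out of program order consist of a late event and a subsequent early event. They share no variable and are not ordered by the table. Hence (E1)–(E5) hold. ∎

**Lemma 4.6 (Hardness).** *Reachability is $\mathbf F_{\omega^\omega}$-hard for two processes if $M$ is lossy or gainy. It is undecidable for three processes if $M$ is both.*

*Proof.* Let $(R,s,s')$ be an instance of the rewriting problem, and let $\#$ be a new message. The controller first sends $s\#$. It then performs any number of rounds. In each round it follows an accepting path of the transducer, receiving the input letters and sending the output letters, and then receives and sends $\#$. Finally it receives $s'\#$.

The controller thus sends $c_1\#\cdots c_n\#$ and receives $d_1\#\cdots d_n\#$, where $c_1=s$, $d_n=s'$ and $(d_i,c_{i+1})\in R$. If $(s,s')\in R^*$, it has a FIFO path, and the final states are reachable.

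Conversely, suppose that they are reachable. With a lossy channel, the received word embeds in the sent word. Both have $n$ separators, so $d_i\preceq c_i$ for all $i$. For the first hard class in (F3) this gives $(c_i,d_i)\in R$, and so $(s,s')\in R^*$. With a gainy channel, use the second class.

If $M$ has both properties, let the controller perform every send and receive on one channel of each kind. The two words are then subwords of each other, hence equal. This reduces the unrestricted rewriting problem. ∎

## 5. Parameterized Concurrent Systems

### 5.1. Definitions

As in [AABN18], a *parameterized system* is one automaton run by arbitrarily many processes. Given states $q_1,\dots,q_m$, the *parameterized reachability problem* asks whether some instance has an execution, from the initial states and memory $0$, in which $m$ distinct processes end in these states.

### 5.2. The Decidability Boundary

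**Theorem 5.1 (Parameterized dichotomy).** *If $M$ is not gainy, parameterized reachability under $M$ is decidable. If $M$ is gainy and has an arw mode, it is undecidable.*

*Proof.* Suppose that $M$ is not gainy. Let Drop also remove a whole process, and identify configurations up to the renaming of processes. As targets, take the finitely many configurations with exactly $m$ processes, in states $q_1,\dots,q_m$ and with empty buffers. Removal is sound: a removed process can stay idle instead, and at the end drop its load entries and flush its writes. By Theorem 3.5, the instance is positive iff a target is reachable from an initial configuration.

Lemma 4.1 holds for the extended ordering $\sqsubseteq$: keep only the processes of $d'$ and the acting process. As in Lemma 4.2, a run with the fewest proper steps yields a bad sequence whose $i$-th element has size at most $m+\kappa i$.

The extended ordering is a well-quasi-ordering, by (F1) applied first to the encodings of single processes and then to lists of processes. The bad sequences with this size bound thus form a finitely branching tree with no infinite branch. The tree is finite and can be constructed. Its height bounds the number of proper steps, and hence the number of processes, that must be explored.

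Now suppose that $M$ is gainy and has an arw mode $u$. Each process starts by choosing one of three roles: the controller of Lemma 4.6, a gainy channel process, or a *token*. Each of the first two roles is entered by an arw from $0$ to $1$ on its own fresh variable, so at most one process takes it. A token runs $u(h,1,0)\,u(h,2,0)$, where $h$ is a fresh variable. The controller adds $\mathsf W(h,1)\,\mathsf R(h,0)$ to each send and $\mathsf W(h,2)\,\mathsf R(h,0)$ to each receive. The targets are the final states of the controller and the channel process.

Each write $\mathsf W(h,2)$ must be the source of the second arw of some token. The first arw of that token has a write $\mathsf W(h,1)$ as its source. Distinct arws have distinct sources, so there are at most as many receives as sends. By Lemma 4.5 the sent word is a subword of the received word. The two are therefore equal.

Conversely, a FIFO path is realized with one token per message. We have again reduced the unrestricted rewriting problem. ∎

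## 6. Application to RISC-V

We consider RISC-V programs with a given number of processes and finitely many registers, addresses and values. They use register operations, branches, nondeterministic choice, fences, plain and acquire loads, stores, and atomic memory operations (AMOs) with any annotation. Accesses are aligned and of one size, and LR/SC is excluded. Let RVWMO$^{ls}$ be the RISC-V model [RV] with the added rule that loads and AMOs precede all later stores and AMOs. This strengthening has been proposed to exclude out-of-thin-air values [BD14].

**Theorem 6.1 (RISC-V).** *Reachability under RVWMO$^{ls}$ is $\mathbf F_{\omega^\omega}$-complete for programs without release stores, with arbitrary address, data and control dependencies. It is undecidable with release stores.*

*Proof.* RVWMO requires a total order on accesses that satisfies (E3) and thirteen ordering rules. Rules 1–3 amount to (E2), (E4) and (E5), with forwarding. Rule 8 concerns LR/SC. Rules 4–7 and the added rule form a table $T$:

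- a fence follows the accesses in its predecessor set and precedes those in its successor set;
- an acquire precedes all accesses, and a release follows all accesses;
- accesses with RCsc annotations are ordered with each other;
- reading modes precede writing modes.

The dependency rules 9–13 are implied by these conditions, except for the following pairs. Write $a\to b$ if $b$ is a load whose address depends on the reading event $a$, or whose source is a store of the same process with an address or data dependency on $a$. An execution under RVWMO$^{ls}$ is an execution under $T$ in which $a\to b$ implies $a<b$.

*Lower bounds.* The table $T$ is lossy. With release stores it is also gainy, since a plain store overtakes the probe made of two release stores. Every system under $T$ is a RISC-V program with constant addresses and data and a branch after each load, and for such a program $\to$ is empty. So Lemma 4.6 applies.

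*Upper bound.* Without release stores, $T$ is not gainy: a probe made of writes contains a fence that precedes all writing modes. We compile $\to$ into the table.

Call a reading event *external* if it is an AMO, or a load whose source is not a plain store of its own process. A process can recognize this if plain stores attach their process name to the value. For an external $a$, let $a^*=a$ if $a$ is an AMO, and $a^*=\mathrm{src}(a)$ otherwise.

After each external event on $x$, insert an *echo*. This is a read of $x$ that accepts any value and has a new mode $(x,i)$, called a *slot*. Slots precede all writing modes and follow nothing. Refine each load mode by a set $I$ of slots, which are the slots that precede it. For a load $b$, let $I$ contain, for each $x$, the slot of the echo of the last external event $a$ on $x$ with $a\to^+b$, if there is one.

Finite control suffices to compute $I$. For each register and for the last store to each variable, the automaton keeps at most one slot per variable. It also keeps the relative age of the slots in use. A new echo takes a slot that is not in use, so each slot in $I$ refers to the latest echo with that slot. The new system has elementary size and its table is not gainy. By Lemma 4.2, it remains to show that reachability is preserved.

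Given an execution under RVWMO$^{ls}$, place the echo of $a$ immediately after $a^*$, breaking ties by program order. Its source is $a^*$, and (E2)–(E5) hold. The echoes of one process on one variable are performed in program order. Since $a^*\le a$, each echo precedes all later writing events. If $a\to^+b$, the echo of $a$ precedes $b$, and so do all earlier echoes with the same slot. Hence (E1) holds.

Conversely, take an execution of the new system. We claim that $a^*<b$ whenever $a$ is external and $a\to^+b$. Let $a'$ be the last external event on the same variable with $a'\to^+b$, and let $c$ be its echo. Both $a^*$ and $a'^*$ are at most $\mathrm{src}(c)$, by (E4) for loads and by the definition of sources for AMOs. If $\mathrm{src}(c)$ were an earlier plain store of the same process, it would be at most $a'^*$, hence equal to it, and $a'$ would not be external. So $a^*\le\mathrm{src}(c)<c<b$ by (E5) and (E1).

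Delete the echoes, and form a graph on the accesses with these edges:

1. the pairs ordered by (E1) or (E2) under $T$;
2. the order $<$ between writing events on the same variable;
3. from each load to the writing events on its variable that follow its source;
4. from $\mathrm{src}(a)$ to $a$, for each external load $a$;
5. the relation $\to$.

A linear extension of this graph preserves all sources and is an execution under RVWMO$^{ls}$. So it suffices to exclude cycles.

Edges of kinds 1–4 lie in $<$, and $\to$ is acyclic. In a cycle, take a maximal segment $a\to^+b$ and the edge $(c,a)$ before it. If $a$ is an AMO, then $c<a=a^*<b$. If $a$ is a load, then $c=a^*$ or $c\leadsto a$. In the latter case $c\leadsto b$, because in $T$ whatever precedes a load under $\leadsto$ also precedes all later loads. So $c<b$ in every case. Contracting all such segments gives a cycle in $<$, which is impossible. ∎

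## 7. Conclusion

We have classified reachability for all reordering tables. Each direction in which a write and a probe can be exchanged supplies one kind of channel error. One kind of error leaves the problem decidable, while the two together certify a perfect channel. Unboundedly many processes can detect insertions by counting, which explains the different boundary in the parameterized case.

The classification does not cover models whose writes reach different processes at different times, and we have treated dependencies only for RISC-V. The parameterized problem for gainy tables without atomic read-writes is also not classified here.

## Appendix A. Proof of Theorem 3.5

The hypothesis on $M$ enters only through the next lemma.

**Lemma A.1.** *Suppose that $M$ is not gainy, and let $g$ be a writing event.*

1. *If $a<_{po}g$ and $a$ is reading, then $a\leadsto g$.*
2. *If $a\leadsto b\le_{po}g$, where $a$ is a write and $b$ an access, then $a\leadsto g$.*

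*Proof.* A reading mode is a probe, which gives (1). For (2), let $b'$ be the first access after $a$ on a chain of table edges from $a$ to $b$. If $b'=g$ we are done. If $b'$ is reading, apply (1). Otherwise the modes on the chain from $a$ to $b'$ form a probe, so one of them precedes the mode of $g$ in the table. ∎

### A.1. From Runs to Executions

Consider a run that starts and ends with empty buffers. Its commit steps define the paths and the events. A read or fence is *performed* at the Speculate step that created its entry. An arw is performed at its commit, and a write at the Flush of its entry.

A write whose entry is dropped is *hidden*. We perform it together with a non-hidden write of the same process to the same variable.

- In an ordinary system, take the next such write. It exists because the last entry of a buffer is protected.
- In a mirrored system, take the previous such write. It is still in the buffer at the time of the drop, because the first entry is protected.

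The writes performed at one step are placed consecutively, in program order. In a mirrored system, each of them writes the value required by the next, and the last writes the value chosen by the step. In both cases the group has the same effect on memory as the step. This defines $<$, with the following properties.

- A reading event is performed no later than its commit, and a writing event no earlier than its commit.
- The writes of one process to one variable are performed in program order.
- If $B_x$ is empty, all committed writes of the process to $x$ have been performed. Otherwise the last entry of $B_x$ is its last committed writing event on $x$, which has not been performed.

Condition (E2) follows. So do (E3) and (E5) for arws, and the requirement on the values that mirrored writes overwrite.

**Condition (E1).** It suffices to treat a chain of table edges $a=e_0,e_1,\dots,e_n=b$ whose inner events are fences. Two reads or fences joined by a table edge are performed in program order. Otherwise the first would be inserted to the left of the second, against the Speculate guard.

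Let $a$ be reading. If $b$ is writing, then $a<b$ by the first property above. If $b$ is a read, the Speculate or ARW guard for $a$ shows that $e_1$ is performed after $a$. So $b$ is too.

Let $a$ be a write, and follow its entry. Whenever the followed entry is dropped, switch to the last entry of that buffer with the same set. The followed entry is eventually flushed, at a step $\sigma$, and $a$ is performed no later than $\sigma$. Until $\sigma$, its set contains the mode of $e_j$ once $e_0,\dots,e_{j-1}$ are committed.

Hence $b$ cannot be committed before $\sigma$. This settles the case where $b$ is writing. If $b$ is a read, let $e_j$ be the first event of the chain that is uncommitted at $\sigma$. By the Flush guard, $e_j$ is not in $L$. So $e_j$, and therefore $b$, is performed after $\sigma$.

**Reads.** Call a read $e$ *correct* if (E3) and (E5) hold for $e$, and (E4) holds for all pairs ending in $e$. Nothing above used the value tests. The next lemma completes this direction and also serves for the converse.

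**Lemma A.2.** *Consider a run between empty buffers in which the value tests are ignored. A read whose test succeeds is correct. If the run has no drops, the test of every correct read succeeds.*

*Proof.* Let $e$ be a read of $x$ by $p$.

Suppose that $B_x$ is nonempty when $e$ is committed. Its last entry is then $\mathrm{src}(e)$, which is performed after that commit. So the test is equivalent to (E3) and (E5). The source of an earlier read of $x$ by $p$ is either performed before the commit of $e$ or is an earlier writing event of $p$. Hence (E4) holds.

Suppose that $B_x$ is empty. The writing events of $p$ on $x$ that precede $e$ in program order are then exactly those performed before the commit of $e$. Let $\sigma$ be the last update of $x$ that either precedes the speculation of $e$ or is made by $p$ before the commit of $e$. If there is none, let $\sigma$ be the start of the run. Then $\mathrm{src}(e)$ is the last event performed at $\sigma$, or the initial write.

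Consider the tag of $e$ just after the later of $\sigma$ and the speculation of $e$. It is $\mathsf{now}$ if (E5) holds for $e$, and $\bot$ otherwise. From then until the commit, $p$ does not update $x$, so a tag $\bot$ is permanent. A tag $\mathsf{now}$ becomes the value of $\mathrm{src}(e)$ at the next update of $x$. It then becomes $\bot$ exactly if

$(*)$ an $x$-entry is inserted to the left of $e$ after an update of $x$ that follows $\sigma$.

So the test succeeds iff (E3) and (E5) hold and $(*)$ fails.

If a read $a<_{po}e$ violates (E4), then $\mathrm{src}(a)$ precedes $e$ neither in $<$ nor in $<_{po}$. Hence $e<\mathrm{src}(a)<a$, and $(*)$ holds. Conversely, if there are no drops, the entry in $(*)$ belongs to a read $a<_{po}e$ with $\mathrm{src}(a)>\mathrm{src}(e)$. ∎

### A.2. From Executions to Runs

Fix an execution. For an event $e$, let $D(e)$ consist of the reading events $a\le_{po}e$ and of the writes $a$ such that $a\leadsto b\le_{po}e$ for some access $b$. Let $\tau(e)$ be the $<$-maximum of $D(e)$, or a value below all events if $D(e)$ is empty. The function $\tau$ is nondecreasing along program order.

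By Lemma A.1, if $g$ is writing, every element $a\ne g$ of $D(g)$ satisfies $a\leadsto g$. So $\tau(g)<g$ for a write $g$. For an arw $g$, we have $\tau(g)=g$, and $\tau(e)<g$ for all $e<_{po}g$.

We build the *canonical run*, which has no drops. First commit the events with empty $D(e)$, in program order. Then go through the accesses $a$ in the order $<$. Perform $a$ by a Speculate, Flush or ARW step, and then commit, in program order, the remaining events $e$ with $\tau(e)=a$.

Fences are speculated as late as possible. Just before speculating a read $b$, speculate in program order the fences $f\leadsto b$ that are not yet speculated. Any other fence is speculated just before its commit. Load buffers are kept in program order.

We check that every step is enabled.

- Commits follow program order. Reads and fences are speculated before their commits, and writes are committed before their flushes.
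- By (E2), each flushed write is first in its buffer, and $B_x$ is empty at each arw on $x$.
- If the entry of a write $a$ blocked an access $b$, then $a\leadsto b$. But then $a\in D(b)$, so $a$ has been flushed.
- Let $a\leadsto e$, where $e$ is a read or fence. By (E1) and the construction, $a$ is performed before $e$ is speculated, with one exception. The event $a$ may be a buffered write while $e$ is a fence that is committed in the very next step. So $e$ is never in $L$ when $a$ is performed. This gives the guards on $L$ in Speculate, Flush and ARW.
- The run induces the given order $<$, so the value tests succeed by Lemma A.2.

The run ends with empty buffers and with the required states and memory. ∎

## Appendix B. Proof of Lemma 4.4

Let $M$ be neither lossy nor gainy. Since $M$ is fixed, $2^{|K|}$ is a constant. Lemma A.1 applies to $M$ and to its transpose. For a writing event $g$, the transposed version says:

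- **(1′)** If $g<_{po}b$ and $b$ is reading, then $g\leadsto b$.
- **(2′)** If $g\le_{po}a\leadsto b$, where $a$ is an access and $b$ a write, then $g\leadsto b$.

We show that the canonical run has short load buffers and that its store buffers have short symbolic descriptions.

**Load buffers.** Deleting reads and fences preserves (E1)–(E5). By removing cycles from the paths, we may assume that each factor without writing events is shorter than the number of local states. By (1′), a read is speculated only after all earlier writing events of its process are committed. A fence in $L$ either precedes such a read or is about to be committed. So $L$ lies within one such factor and has linear length.

**Batches.** The events of a process with the same value of $\tau$ are committed consecutively. If they include a write, call the part from the first write onwards a *batch*. By (1′), a batch contains only writes and fences, and $L$ is empty when it starts. Each of its fences is speculated just before its commit.

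*Claim. At any time, at most $2^{|K|}+1$ batches of a process have entries in its store buffers.*

Let the write $g$ still be buffered when $n$ later batches have started, with first writes $g_1,\dots,g_n$. No reading event lies between $g$ and $g_n$ in program order, since (1′) would give $g\in D(g_n)$.

Put $a_j=\tau(g_j)$. As $\tau$ strictly increases from batch to batch, $a_j$ belongs neither to $D(g)$ nor to $D(g_i)$ for $i<j$. So $a_j$ is a write. It satisfies $a_j\leadsto g_j$ by Lemma A.1, but not $a_j\leadsto g_i$ for $i<j$. Moreover $a_j<_{po}g$, since otherwise (2′) would give $g\leadsto g_j$.

All the $a_j$ are thus buffered when $g$ is committed. The set of a buffered write $a$ determines which uncommitted events $b$ have $a\leadsto b$. They are the uncommitted events with a mode in that set, together with their $\leadsto$-successors. So the entries of $a_1,\dots,a_n$ have distinct sets, and $n\le2^{|K|}$. This proves the claim.

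**Describing a batch.** Each write or fence operation $o$ induces a partial map $\delta_o$ on subsets of $K$. A fence acts as in the Fence rule. A write of mode $k$ fixes the sets that do not contain $k$ and is undefined on the others.

Form a graph on the pairs $(q,\delta)$, where $q$ is a local state and $\delta$ is a partial map on subsets of $K$. For each transition from $q$ to $q'$ labelled by a write or fence $o$, and for each $\delta$, put an edge from $(q,\delta\circ\delta_o)$ to $(q',\delta)$. If $o$ is a write $k(x,v)$, include this edge only when $S=\delta(\mathrm{succ}(k))$ is defined, and label it $(x,v,S)$. The graph has linear size.

The sequences of writes and fences that can be committed without interruption from state $q$ and empty $L$ correspond exactly to the paths from some $(q,\delta)$ to some $(q',\mathrm{id})$, with $\delta$ defined on all currently buffered sets. Such a sequence applies $\delta$ to the old sets and appends the labels of the path to the store buffers.

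In such a path, mark for each $(x,S)$ the last edge with a label $(x,\cdot,S)$. Erase cycles between the marked edges. This leaves a *skeleton* $t_1\cdots t_l$ of polynomial length. The original path has the form $C_0t_1C_1\cdots t_lC_l$, where each $C_i$ is a closed walk.

Call a closed walk at position $i$ *covered* if, for each of its labels $(x,v,S)$, some $t_j$ with $j>i$ has a label $(x,\cdot,S)$. Each $C_i$ is covered. Let $A_i$ be the set of labels on covered closed walks at position $i$. It is computable in polynomial time. The labels of the batch then match the *scheme*
$$A_0^*\ \mathrm{label}(t_1)\ A_1^*\cdots\mathrm{label}(t_l)\ A_l^*.$$

**The algorithm.** Simulate the load-buffer semantics nondeterministically, with load buffers of linear length. Commit writes only in whole batches. For a batch, guess a skeleton and append to each $B_x$ the projection of its scheme to $x$, omitting empty stars. A star at the front of a buffer may supply any of its letters to a Flush, or be discarded. Fences update the sets inside stars like all others.

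Every letter of a star is followed in its buffer by an unstarred entry with the same set. Stars therefore do not affect the blocked modes, the emptiness of a buffer or its last entry. Allow at most $2^{|K|}+1$ schemes per process at a time. The simulation uses polynomial space, and by the claim it can follow the canonical run.

Conversely, take a successful simulation. Replace each star by the sequence of letters flushed from it. When the corresponding batch is committed, insert into its skeleton one covered closed walk for each of these letters, in order. The resulting path has the same endpoints and produces all the required entries in the right order. Its surplus entries come from covered walks, so they are unprotected and can be dropped at once. This gives a run of the load-buffer semantics, and hence an execution by Theorem 3.5.

Reachability is therefore in NPSPACE, which equals PSPACE. ∎
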